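\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{Theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Hyp}{\overline{\mathcal H}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\title{Hyperelliptic classes are isolated in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the closure in $\M_{g,\ell+2m+n}$ of the locus of hyperelliptic curves whose markings consist of $\ell$ Weierstrass points, $m$ conjugate pairs and $n$ free points. We prove that, for every $g\ge2$, its class lies outside the closed cone generated by all other subvarieties of the same dimension. In particular it is rigid and spans an extremal ray of the pseudoeffective cone. This holds in characteristic zero, and in every odd characteristic when $\ell+m\ge1$. It extends a genus-two theorem of Blankers and answers a question of Chen and Tarasca.
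\end{abstract}

\maketitle

\section*{Introduction}

A hyperelliptic curve of genus $g\ge2$ has a unique involution with rational quotient. One can therefore ask that a marked point be fixed by it (a \emph{Weierstrass point}), or that two marked points be exchanged by it (a \emph{conjugate pair}). Imposing $\ell$ conditions of the first kind and $m$ of the second, and leaving $n$ further points free, gives a subvariety $\Hyp_{g,\ell,2m,n}\subseteq\M_{g,\ell+2m+n}$ of codimension $g-2+\ell+m$ (Definition \ref{def-hyp}).

Blankers \cite{Bla}, building on Chen and Tarasca \cite{CT}, proved that for $g=2$ these loci are rigid and extremal in the effective cone. We prove a stronger property in every genus. Call a subvariety $V$ \emph{isolated} if some numerical class $\alpha$ satisfies $\alpha\cdot V<0$ and $\alpha\cdot Z\ge0$ for every other subvariety $Z$ of the same dimension.

\begin{Theorem}
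Let $g\ge2$, $0\le\ell\le2g+2$ and $m,n\ge0$. Work over an algebraically closed field of characteristic different from two, and of characteristic zero if $\ell=m=0$. Then $V=\Hyp_{g,\ell,2m,n}$ is isolated in $\M_{g,\ell+2m+n}$. In particular:
\begin{enumerate}
\item $[V]$ spans an extremal ray of the pseudoeffective cone;
\item the only effective cycle numerically equivalent to $c[V]$ is $cV$;
\item $V$ is a component of every effective cycle whose class is close enough to $[V]$.
\end{enumerate}
\end{Theorem}

Beyond genus two, the published results we know of concern $\Hyp_3$ \cite{Rul}, and $\Hyp_{3,1,0,0}$ and $\Hyp_4$ \cite{CC}. Chen and Tarasca \cite[Remark 1]{CT} ask whether $\Hyp_{g,\ell,0,0}$ is always extremal among effective tautological classes, and Blankers \cite[\S3]{Bla} raises the problem for arbitrary markings. The Main Theorem settles both questions. The hypothesis $g\ge2$ is necessary, since $\Hyp_{1,2,0,0}$ is a big divisor (see \cite{CT}). We do not treat characteristic two, nor the case $\ell=m=0$ in positive characteristic.

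The induction on $\ell+m$ follows \cite{CT,Bla}, and the new work lies in the base cases. For these we use a nef class $\Lambda$ of codimension $g$ which vanishes on curves with a nonseparating node; in characteristic zero it is $\lambda_g$. Nef divisors are used in \cite{CC,Cho} to restrict the terms of an effective decomposition. Here the product of $\Lambda$ with a theta class plays that role, and shows that boundary terms contribute nothing after multiplication by $\Lambda$ (Lemma \ref{lem-null}). A Wronskian, or Hilbert stability in the unmarked case, then excludes the remaining terms. As in genus two, the case of two Weierstrass points needs its own argument (Lemma \ref{lem-two}).

\subsection*{Structure of the paper.}
Section \ref{sec-prelim} collects what we need about cones and theta classes. Section \ref{sec-main} proves the Main Theorem. Section \ref{sec-charp} constructs $\Lambda$ in positive characteristic, and is not needed in characteristic zero.

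\section{Preliminaries on $\M_{g,n}$ and pseudoeffective cycles}\label{sec-prelim}

\subsection*{Moduli spaces and notation.}
Subvarieties are closed and irreducible. Classes are numerical, with real coefficients. For a stable graph $\Gamma$ put $\M_\Gamma=\prod_v\M_{g_v,n_v}$. We identify a boundary divisor $D$ with the source of its gluing map $\iota_D$. The locus of curves with a nonseparating node is $\Delta_0$, and its complement is the locus of compact type.

We write $\lambda=\lambda_1$ and $\kappa=12\lambda-\delta+\sum\psi_i$. On $\M_\Gamma$ we set $\kappa=\sum_v\kappa_v$, which is the pullback of $\kappa$ under gluing. In all characteristics considered, $\kappa$ is ample and $\lambda$ and the $\psi_i$ are nef \cite{Cor,FC,Kee}. The letter $C$ in an inequality denotes a large constant.

\subsection*{Cones and isolated classes.}
A class is \emph{pseudoeffective} if it is a limit of effective classes. Pushforward and multiplication by nef divisors preserve this property.

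\begin{lemma}[{\cite[\S3]{FL}}]\label{lem-FL}
Let $\beta$ be a class of codimension $s$ on a product of moduli spaces of stable pointed curves. For $C\gg0$, multiplication by $C\kappa^s\pm\beta$ preserves pseudoeffectivity, also after pullback to a larger product.
\end{lemma}

This is the statement in \cite{FL} that a power of an ample class is interior to the pliant cone. It passes to our stacks through finite flat covers by smooth projective varieties \cite{KV}.

It follows that pseudoeffective classes of bounded degree form a compact set, and that only the zero class has degree zero. So if the subvarieties are divided into finitely many types, any limit of effective cycles is a sum of limits of effective cycles of a single type. We call this \emph{sorting}. The type ``contained in $D$'' gives a summand $\iota_{D*}u_D$ with $u_D$ pseudoeffective on $D$.

For a subvariety $V$, let $K_V$ be the closed convex cone generated by the other subvarieties of the same dimension. By separation, $V$ is isolated if and only if $[V]\notin K_V$.

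\begin{lemma}\label{lem-isol}
Let $V$ be isolated. If $c[V]=u_1+u_2$ with $u_1$ pseudoeffective and $u_2\in K_V$, then $u_2=0$. Moreover, statements (1)--(3) of the Main Theorem hold for $V$.
\end{lemma}

\begin{proof}
Sorting gives $u_1=b[V]+u_1'$ with $u_1'\in K_V$. Then $(c-b)[V]=u_1'+u_2\in K_V$, so $c\le b$. Taking degrees gives $u_1'=u_2=0$. This proves the first claim, and (1) and (2) follow. For (3), any class near $[V]$ pairs negatively with $\alpha$.
\end{proof}

\begin{lemma}\label{lem-free}
Let $\pi:\M_{g,N+1}\to\M_{g,N}$ forget a point. If $V$ is isolated and meets $\mathcal M_{g,N}$, then $\pi^{-1}V$ is isolated.
\end{lemma}

\begin{proof}
Let $Z\ne\pi^{-1}V$ have dimension $\dim V+1$. A general divisor in a very ample multiple of $\kappa$ meets $Z\cap\pi^{-1}V$ in dimension less than $\dim V$. Hence $u\mapsto\pi_*(\kappa u)$ maps $K_{\pi^{-1}V}$ into $K_V$. It maps $[\pi^{-1}V]$ to a positive multiple of $[V]$.
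\end{proof}

\subsection*{The class $\Lambda$.}
Let $Y_g\subset\Hyp_g$ be the closure of the locus of chains of $g$ elliptic curves in which the two nodes on each inner component differ by a point of order two. It has dimension $g$.

\begin{proposition}\label{prop-Lambda}
There is a class $\Lambda$ of codimension $g$ on $\M_g$ such that $\Lambda\cdot Y\ge0$ for every $g$-dimensional subvariety $Y$, with equality if $Y\subseteq\Delta_0$, and such that $\Lambda\cdot Y_g>0$.
\end{proposition}

In characteristic zero, take $\Lambda=\lambda_g$. The Hodge bundle is nef, so its top Chern class is nonnegative \cite[Theorem 8.2.1]{Laz}. On $\Delta_0$ the residue gives a trivial quotient, and on $Y_g$ the class $\lambda_g$ is the product of the Hodge classes of the elliptic curves. The general case is proved in \S\ref{sec-charp}. We also write $\Lambda$ for its pullbacks.

Call a divisor class $E$ \emph{ct-nef} if, for each rational $\eta>0$, the class $E+\eta\kappa$ is $\Q$-linearly equivalent to an effective divisor on the normalization of every subvariety of the compact type locus. Sums and pullbacks preserve this property. By Proposition \ref{prop-Lambda},
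\begin{equation}\label{eq-ct}
\Lambda\cdot E\cdot z\ge0\qquad\text{for $E$ ct-nef and $z$ pseudoeffective of dimension $g+1$.}
\end{equation}

\subsection*{Theta class lemmas.}
A system of \emph{weights} on $\M_{h,N}$ is a list of rational numbers $a_p$, one for each marking, with sum $2h-2+N$. On a separating boundary divisor $D$ there is a unique way to weight the two branches of the node so that both factors carry weights. The two new weights are opposite, say $\pm a_D$. Set
\begin{equation}\label{eq-theta}
\theta(a)=-\kappa+\sum_pa_p^2\psi_p-\sum_{D\text{ separating}}a_D^2\,D .
\end{equation}
Its pullback to $D$ is the sum of the classes \eqref{eq-theta} of the two factors.

Over the compact type locus, twist $\omega_{\log}(-\sum a_pp)$ to have degree zero on every component. Then $\theta(a)$ is minus the self-intersection of this class along the fibres. Equivalently, it is the pullback under the resulting section of the universal Jacobian of twice the symmetric theta class, trivialized along the zero section (see \cite{Hai}). That class becomes ample on the universal Jacobian after adding $C\kappa$. Pulling back by $M$ times the section shows that $M^2\theta(a)+C\kappa$ is semiample on the compact type locus, whenever $Ma$ is integral. Thus $\theta(a)$ is ct-nef.

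\begin{lemma}\label{lem-pos}
Let $N\ge1$, and let $V\subseteq\M_{g,N}$ be a subvariety of dimension $g+s$ which meets $\mathcal M_{g,N}$ and whose image in $\M_g$ contains $Y_g$. Then $\Lambda\psi_1^s\cdot V>0$.
\end{lemma}

\begin{proof}
Choose $Y\subseteq V$ mapping generically finitely onto $Y_g$. Since $C\kappa^s[V]-[Y]$ is effective, $\Lambda\kappa^s\cdot V>0$. Putting all the weight on the first marking writes $(2g-2+N)^2\psi_1-\kappa$ as a ct-nef class plus an effective boundary divisor. By \eqref{eq-ct} we may replace the factors $\kappa$ by $(2g-2+N)^2\psi_1$, one at a time, without decreasing the product.
\end{proof}

Now let $\Gamma$ be a stable tree of genus $g$ with integer weights on each factor of $\M_\Gamma$, and put $\theta=\sum_v\theta_v$. We do not require the weights on the two halves of an edge of $\Gamma$ to be opposite. A pseudoeffective class $u$ of dimension $g+s$ on $\M_\Gamma$ is \emph{null} if $s=0$ or $\Lambda\theta\kappa^{s-1}u=0$.

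By \eqref{eq-ct}, if a sum of pseudoeffective classes is null, so is each summand. Since $C\kappa-E$ is ample for any divisor $E$, a product $Eu$ with $u$ null is null whenever it is pseudoeffective. A pseudoeffective class on a separating divisor is null if and only if its pushforward is.

Let $z$ be null of dimension $g+1$, and let $p,q$ be markings at a vertex $v$. Replace $a_p,a_q$ by $a_p+t,a_q-t$. Then $\Lambda\theta_vz$ becomes a nonnegative quadratic function of $t$ vanishing at $t=0$. Its linear term must vanish:
\begin{equation}\label{eq-polar}
\Lambda\cdot\Big(a_p\psi_p-a_q\psi_q+\sum_Da_D\,D\Big)\cdot z=0 .
\end{equation}
Here $D$ runs over the divisors of $\M_{g_v,n_v}$ separating $p$ from $q$, and $a_D$ is the new weight on the side of $p$. Relations of this shape on double ramification cycles and strata of differentials appear in \cite{BSSZ,Che}.

Call $v$ \emph{positive} if all its weights are positive. Put $d_v=g_v+n_v-2$ if $v$ is positive and $d_v=g_v+n_v-3$ otherwise. In both cases $d_v\ge0$.

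\begin{lemma}\label{lem-null}
Let $u$ be null of dimension $g+s$, and let $S$ be a set of vertices with $s>\sum_{v\in S}d_v$. Then $\Lambda\beta u=0$ for every class $\beta$ of codimension $s$ on $\prod_{v\in S}\M_{g_v,n_v}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-FL} we may take $\beta=(\sum_{v\in S}\kappa_v)^s$. Each monomial contains some $\kappa_v$ to a power above $d_v$, and its other factors can be absorbed into $u$. So it suffices to treat $S=\{v\}$ and $\beta=\kappa_v^s$. We induct on $\dim\M_{g_v,n_v}$.

A separating divisor $D$ of $\M_{g_v,n_v}$ splits $v$ into two vertices $v_1,v_2$, of which at most one is positive. Hence $d_{v_1}+d_{v_2}\le d_v$. Call $D$ \emph{strict} if this inequality is strict. This is the case if $v$ is positive, and also if neither $v_1$ nor $v_2$ is positive.

Sort $u=u'+\sum_D\iota_{D*}u_D$ over the boundary divisors of $\M_{g_v,n_v}$, where $u'$ is a limit of cycles with no component in any of them. The terms $u_D$ contribute zero, by induction if $D$ is separating and by Proposition \ref{prop-Lambda} otherwise. Each $\iota_D^*u'$ is pseudoeffective. For the same two reasons,
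\begin{equation}\label{eq-strict}
\Lambda\cdot\iota_{D*}\beta'\cdot u'=0
\end{equation}
whenever $D$ is strict or nonseparating and $\beta'$ has codimension $s-1$ on $D$.

Suppose that $v$ is positive. Tautological classes of degree greater than $g_v+n_v-2$ vanish in the rational Chow ring of $\mathcal M_{g_v,n_v}$ when $g_v\ge2$. This is Looijenga's theorem \cite{Loo}, and it specializes to every characteristic. When $g_v\le1$, the class $\kappa_v$ itself vanishes there. So $\kappa_v^s$ is a sum of classes $\iota_{D*}\beta'$, and \eqref{eq-strict} applies.

Suppose that $v$ is not positive, and write $\langle E\rangle=\Lambda E\kappa_v^{s-1}u'$. Then $\langle\psi_p\rangle\ge0$ and $\langle D\rangle\ge0$ for all $p$ and $D$. Apply \eqref{eq-polar} to any $p,q$ with $a_p>0\ge a_q$. A divisor in that sum with $a_D\le0$ is strict, so it has $\langle D\rangle=0$. All remaining terms are nonnegative, and therefore vanish. Thus $a_p\langle\psi_p\rangle=0$ for every marking $p$ at $v$. Now \eqref{eq-theta} gives $0=\langle\theta_v\rangle\le-\langle\kappa_v\rangle$, so $\langle\kappa_v\rangle=0$.
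\end{proof}

\section{Main theorem}\label{sec-main}

We first treat the cases $\ell+m\le1$, then the obstruction needed for two Weierstrass points, and finally the induction.

\begin{definition}\label{def-hyp}
Consider smooth hyperelliptic curves of genus $g$ with distinct markings $w_1,\dots,w_\ell$, $+_1,-_1,\dots,+_m,-_m$ and $p_1,\dots,p_n$, such that the involution fixes each $w_i$ and exchanges $+_j$ with $-_j$. The closure of this irreducible locus in $\M_{g,\ell+2m+n}$ is $\Hyp_{g,\ell,2m,n}$. We abbreviate $\Hyp_{g,0,0,0}$ to $\Hyp_g$.
\end{definition}

\begin{theorem}\label{thm-base}
The loci $\Hyp_{g,1,0,0}\subset\M_{g,1}$ and $\Hyp_{g,0,2,0}\subset\M_{g,2}$ are isolated.
\end{theorem}

\begin{proof}
Let $V\subset\M_{g,r}$ be the locus in question, with $r=1$ or $2$. Call the markings $x_1,x_2$, where $x_1=x_2$ if $r=1$. A smooth pointed curve lies in $V$ exactly when $h^0(x_1+x_2)=2$. We have $\dim V=g+s$ with $s=g+r-2$. Use the weight $2g-1$ if $r=1$ and the weights $(g,g)$ if $r=2$. The associated section of the Jacobian is zero along $V$, so $[V]$ is null.

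\emph{Step 1: a Wronskian.} Let $G_0=0$, $G_1=x_1$, $G_2=x_1+x_2$, $G_3=2x_1+x_2$, and so on. On a smooth curve, $h^0(\omega(-G_i))$ drops at $g$ indices $i_1<\dots<i_g$. Clifford's theorem and Riemann--Roch give $h^0(G_{2j-1})\le j$ for $j\le g$, so $i_j\le2j-1$. On $V$ equality holds for all $j$, while off $V$ we have $i_2=2$. The line bundle $\omega(-G_{i-1})/\omega(-G_i)$ on $\M_{g,r}$ has class $L_i=i\psi_1$ if $r=1$. If $r=2$, its class $L_i$ is $\lceil i/2\rceil\psi_1$ for odd $i$ and $(i/2)\psi_2$ for even $i$.

Let $\delta_1$ be the divisor of curves with an unmarked genus-one tail. Let $Z$ be a subvariety meeting $\mathcal M_{g,r}$, with generic indices $\mathbf i=(i_j)$. We claim that
\[
E_{\mathbf i}=\sum_jL_{i_j}-\lambda-\delta_1
\]
is effective on the normalization of $Z$.

Let $T$ be the Cartier divisor swept out by these tails in the universal curve $\pi$, and work over the discrete valuation ring $R$ at a codimension-one point. A tail whose node has smoothing parameter $t$ is flat over $R/(t)$, and $\omega(T)$ restricts to its dualizing sheaf. As $R^1\pi_*\omega$ is torsion-free, $\pi_*\omega(T)/\pi_*\omega$ is the sum of the modules $R/(t)$. Hence $\det\pi_*\omega(T)=\lambda+\delta_1$. Filter $\pi_*\omega(T)$ by the saturated subsheaves $\pi_*\omega(T-G_i)$. Since $T$ misses the markings, the nonzero graded pieces inject into the $L_{i_j}$. The product of these injections is a nonzero section of $E_{\mathbf i}$, as claimed.

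\emph{Step 2: the Wronskian on $V$.} For $Z=V$ the class is $E=c\psi_1-\lambda-\delta_1$, where $c=g^2$ if $r=1$ and $c=\binom{g+1}2$ if $r=2$. Write $\langle D\rangle_u=\Lambda D\psi_1^{s-1}u$. We show that $\langle E\rangle_V=0$.

The section has no zero at a smooth curve. No separating node of a curve in $V$ separates $x_1$ from $x_2$, because the involution acts by $-1$ on differentials and so cannot move a tail of positive genus. A general point of a boundary divisor of $V$ outside $\Delta_0$ therefore has two components, with all markings on one of them, say $C_0$ of genus $h$.

Suppose that $h=g-1$, and let $q$ be the node. The fibre of $\pi_*\omega(T)$ is $H^0(C_0,\omega_{C_0}(2q))$, and $\omega_{C_0}(2q)=\mathcal O((g-1)(x_1+x_2))$. The drops again occur at $1,3,\dots,2g-1$, so the section does not vanish here.

Suppose that $h\le g-2$. The marked vertex is not positive, so $d_v=h+r-2<s-1$. The class of a divisor in $V$ is null, being a summand of $C\kappa[V]$. By Lemma \ref{lem-null}, $\Lambda\psi_1^{s-1}$ vanishes on this boundary divisor. Hence $\langle E\rangle_V=0$.

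\emph{Step 3: conclusion.} Suppose that $[V]\in K_V$. Sort
\[
[V]=\sum_D\iota_{D*}u_D+\sum_{\mathbf i}u_{\mathbf i},
\]
where $u_{\mathbf i}$ is a limit of cycles whose components meet $\mathcal M_{g,r}$, differ from $V$, and have generic indices $\mathbf i$. All summands are null. The weights are positive, so each separating $D$ has $d_{v_1}+d_{v_2}<s$. By Lemma \ref{lem-null} and Proposition \ref{prop-Lambda}, $\langle\,\cdot\,\rangle_V=\sum_{\mathbf i}\langle\,\cdot\,\rangle_{u_{\mathbf i}}$.

If $r=2$ and $D$ separates the markings, the numbers $\langle D\rangle_{u_{\mathbf i}}$ are nonnegative with sum $\langle D\rangle_V=0$. Then \eqref{eq-polar} gives $\langle\psi_1\rangle_{u_{\mathbf i}}=\langle\psi_2\rangle_{u_{\mathbf i}}$.

In both cases $i_2=2$, so the $\psi$-coefficients of $E_{\mathbf i}$ sum to at most $c-1$. Therefore $\langle E-\psi_1\rangle_{u_{\mathbf i}}\ge\langle E_{\mathbf i}\rangle_{u_{\mathbf i}}\ge0$. Summing gives $\langle\psi_1\rangle_V\le\langle E\rangle_V=0$, which contradicts Lemma \ref{lem-pos}.
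\end{proof}

Without markings, Moriwaki's divisor takes the place of $\theta$, and the Cornalba--Harris method \cite{CH} takes the place of the Wronskian.

\begin{theorem}\label{thm-unmarked}
In characteristic zero, $\Hyp_g\subseteq\M_g$ is isolated.
\end{theorem}

\begin{proof}
We may assume $g\ge3$. Put $H=\Hyp_g$ and
\[
\mu_g=(2g+1)\lambda-\sum_{1\le j\le g/2}j(g-j)\delta_j .
\]
This class vanishes on the compact type part of $H$ \cite{CH}. Moriwaki \cite{Mor} proved that the stable base locus of $4\mu_g-g\delta_0+\eta\kappa$ lies in the boundary for all rational $\eta>0$ (see also \cite{CLV}). On a factor $\M_{h,1}$ of a separating divisor with $h\ge2$, comparing coefficients shows that $\mu_g$ restricts, modulo $\delta_0$, to
\begin{equation}\label{eq-mu}
\frac{g-1}{h-1}\,\mu_h+\frac{g-h}{4(h-1)}\,\theta(2h-1).
\end{equation}
For $h=1$ it restricts to a multiple of $\delta_0$, and $\theta(1)=0$. By induction on the genus, $\mu_g$ is ct-nef.

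Suppose that $[H]\in K_H$, and sort $[H]=u'+\sum_D\iota_{D*}u_D$. Here $u'$ is a limit of cycles whose components meet $\mathcal M_g\setminus H$. The class $\Lambda\mu_g\kappa^{g-2}$ vanishes on $[H]$, hence on each summand. By \eqref{eq-mu}, $u_D$ is null for each separating $D$, with weight $2h-1$ on a factor of genus $h$. As $d_{v_1}+d_{v_2}=g-2$, Lemma \ref{lem-null} gives
\[
\langle E\rangle:=\Lambda\kappa_{g-2}E\cdot H=\Lambda\kappa_{g-2}E\cdot u'
\]
for every divisor $E$. Here $\kappa_{g-2}=\pi_*\psi^{g-1}$, and multiplication by it preserves pseudoeffectivity. So $\langle E\rangle\ge0$ whenever the stable base locus of $E$ misses $\mathcal M_g\setminus H$.

The classes $\iota_D^*[H]$ are null as well. Since $\kappa_{g-2}$ restricts to a sum of classes from the two factors, Lemma \ref{lem-null} gives $\langle\delta_j\rangle=0$ for $j\ge2$. Also $\langle\delta_0\rangle=\langle\mu_g\rangle=0$. Choose a prime divisor $H'\subset H$ which contains $Y_g$ and meets $\mathcal M_g$. Lemma \ref{lem-pos} for $\pi^{-1}H'$ gives $\Lambda\kappa_{g-2}\cdot H'>0$, so $\langle\kappa\rangle>0$. With $\lambda'=\lambda+\delta_1$ and $\kappa'=\kappa+\delta_1$, these relations yield
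\begin{equation}\label{eq-slope}
\langle\kappa'\rangle=12\langle\lambda\rangle=\frac{4(g-1)}g\langle\lambda'\rangle>0 .
\end{equation}

Over the locus of curves with at most one node, contract elliptic tails to cusps \cite{HH09}. The new dualizing sheaf $\omega'$ pulls back to $\omega(T)$. Thus $\det\pi_*\omega'=\lambda'$, and $\det\pi_*\omega'^{\,\nu}=\lambda'+\binom\nu2\kappa'$ for $\nu\ge2$.

A smooth nonhyperelliptic canonical curve is linearly stable by Clifford's theorem. It is therefore Chow stable \cite[Theorem 4.12]{Mum}, and its $\nu$th Hilbert point is stable for all large $\nu$ \cite[\S3]{HH13}. One $\nu$ works for all such curves: for large $\nu$, stability for the diagonal torus depends only on the set of monomial subschemes in the orbit closure, and there are finitely many such sets.

Evaluating invariant polynomials on $\operatorname{Sym}^\nu\pi_*\omega'\to\pi_*\omega'^{\,\nu}$ gives sections of multiples of
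\[
E=\lambda'+\binom\nu2\kappa'-\frac{\nu(2\nu-1)(g-1)}g\,\lambda'
\]
with no common zero on $\mathcal M_g\setminus H$. They extend over $\M_g$ by normality, so $\langle E\rangle\ge0$. But \eqref{eq-slope} gives $\langle E\rangle=\big(1-\nu\frac{g-1}g\big)\langle\lambda'\rangle<0$.
\end{proof}

The next lemma rules out the one competitor that the induction cannot see. Let $W\subset\M_{g,2}$ be the locus obtained from $\Hyp_{g,1,0,0}$ by attaching, at the Weierstrass point, a rational tail carrying both markings. Let $\pi_i$ forget the $i$th marking. In genus two, \cite[Theorem 5]{CT} excludes $W$ by using an explicit formula for $[\Hyp_{2,2,0,0}]$.

\begin{lemma}\label{lem-two}
There is no equality $[\Hyp_{g,2,0,0}]=c[W]+u$ with $u$ pseudoeffective and $\pi_{1*}u=\pi_{2*}u=0$.
\end{lemma}

\begin{proof}
Let $f:\M_{g,2}\to\M_g$ be the forgetful map. Put $\vartheta=\psi_1+\psi_2-\sum D$, summed over the divisors whose node separates the two markings. Then $\vartheta\cdot W=0$. We show that $\vartheta^2\lambda^{2g-3}$ is nonnegative on any such $u$ and negative on $\Hyp_{g,2,0,0}$.

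\emph{Step 1: $\vartheta$ is $f$-nef.} A fibre of $f$ is covered by surfaces indexed by ordered pairs $(C_1,C_2)$ of normalized components of a stable curve. Let $C_1$ have genus $h$ and carry $b$ branches of nonseparating nodes. Note that $b\ne1$.

If $C_1=C_2$, then $\vartheta$ is the pullback of $\psi_1+\psi_2$ from $\M_{h,b+2}$ under the map forgetting the separating nodes, or is zero if $h=b=0$. So it is nef.

If $C_1\ne C_2$, the surface is $C_1\times C_2$, and $\vartheta$ is a sum of classes from the factors. Its degree on $C_1$ is $2h-2+b+2\epsilon$, where $\epsilon=1$ if $C_2$ lies beyond a separating node on $C_1$, and $\epsilon=0$ otherwise. If $b=0$ then $\epsilon=1$, so this degree is nonnegative. The same holds for $C_2$.

\emph{Step 2: $\vartheta^2\lambda^{2g-3}u\ge0$.} The curves contracted by $(\pi_1,\pi_2)$ sweep out the union $B$ of the closed strata on which both markings lie on a rational component with two nodes. On these strata $\vartheta$ is pulled back from the factor $\M_{0,4}$, so $\vartheta^2=0$. The pseudoeffective summands of $u$ are also killed by both $\pi_{i*}$. After sorting, we may thus assume that $u$ is a limit of cycles with no component in $B$.

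Put $L=\pi_1^*\kappa+\pi_2^*\kappa$. The stable base locus of $CL-\kappa$ lies in $B$. So the pseudoeffective curve class $z=f^*\kappa\cdot\lambda^{2g-3}u$ satisfies $\kappa z\le CLz$. By the projection formula $Lz=0$, and hence $z=0$. By Step 1, for each $\eta>0$ some class $\vartheta+\eta\kappa+C_\eta f^*\kappa$ is ample. Therefore $(\vartheta+\eta\kappa)^2\lambda^{2g-3}u\ge0$, and we let $\eta\to0$.

\emph{Step 3: $\vartheta^2\lambda^{2g-3}\cdot\Hyp_{g,2,0,0}<0$.} Admissible double covers give a generically finite map from $\M_{0,2g+2}$ onto the coarse space of $\Hyp_{g,2,0,0}$. For $1\in S$ and $2\notin S$, let $B_S$ be the boundary divisor of the partition $S\sqcup S^c$. Each $\psi_i$ pulls back to half the genus-zero cotangent class, so $\psi_1+\psi_2$ pulls back to $\frac12\sum B_S$. Separating nodes of the cover lie over the partitions with $|S|$ odd, and $\sum D$ pulls back to $\frac12\sum_{|S|\text{ odd}}B_S$. Hence $\vartheta$ pulls back to $\frac12\sum_{|S|\text{ even}}B_S$.

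For $|S|$ even, $\lambda$ on $B_S$ is pulled back from $\M_{0,S}\times\M_{0,S^c}$, where a factor with two markings is read as a point. If both parts have at least four elements, this product has dimension $2g-4$, and $\lambda^{2g-3}B_S=0$. Otherwise it is $\M_{0,2g}$, where $\lambda^{2g-3}>0$ by the Torelli theorem. Then $\lambda^{2g-3}B_S$ is a positive multiple of the curve $F$ obtained by moving the node along a line with $2g$ fixed points. We have $B_S\cdot F=2-2g$, and the other boundary divisors meeting $F$ have odd parts. So $\vartheta\cdot F=1-g<0$, and the claim follows by summing over $S$.
\end{proof}

\begin{theorem}\label{thm-main}
Under the hypotheses of the Main Theorem, $\Hyp_{g,\ell,2m,n}$ is isolated.
\end{theorem}

\begin{proof}
We induct on $\ell+m$. By Lemma \ref{lem-free}, at each stage we may assume $n=0$. Theorems \ref{thm-base} and \ref{thm-unmarked} cover $\ell+m\le1$, so let $\ell+m\ge2$.

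Put $V=\Hyp_{g,\ell,2m,0}$ and $I=\{w_1,\dots,w_\ell,+_1,\dots,+_m\}$. For $i\in I$, the map $\pi_i$ forgetting $i$ sends $V$ generically finitely onto a hyperelliptic locus $V_i$ with $\ell+m-1\ge1$ conditions. This locus is isolated by induction. The map $\pi_I$ forgetting all of $I$ is also generically finite on $V$.

Let $Z$ be a subvariety with $\dim Z=\dim V$ and $\pi_i(Z)=V_i$ for every $i\in I$. If its general member is smooth, each condition defining $V$ can be read off after forgetting a different element of $I$. So $Z=V$.

Otherwise the general member becomes smooth on forgetting any one element of $I$. Then $|I|=2$, and the two elements of $I$ lie on a rational tail, attached at a point $x$. If $I=\{+_1,+_2\}$, both $-_1$ and $-_2$ are conjugate to $x$, so they coincide. If $I=\{w_1,+_1\}$, then $x$ is a Weierstrass point and $-_1=x$. Both are impossible. So $(\ell,m)=(2,0)$ and $Z=W$.

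Suppose that $[V]\in K_V$. Sorting gives
\[
[V]=c[W]+\sum_{i\in I}u_i,
\]
where the first term occurs only for $(\ell,m)=(2,0)$, and $u_i$ is a limit of cycles with no component mapping onto $V_i$. Then $\pi_{i*}u_i\in K_{V_i}$, so $\pi_{i*}u_i=0$ by Lemma \ref{lem-isol}. In particular $\pi_{I*}u_i=0$. If $(\ell,m)\ne(2,0)$, this contradicts $\pi_{I*}[V]\ne0$.

If $(\ell,m)=(2,0)$, put $u=\sum u_i$. By Lemma \ref{lem-isol}, each $\pi_{j*}u$ is a multiple of $[V_j]$. The multiple is zero because $\pi_{I*}u=0$. This contradicts Lemma \ref{lem-two}.
\end{proof}

\section{Positive characteristic}\label{sec-charp}

It remains to prove Proposition \ref{prop-Lambda} in positive characteristic, where the Hodge bundle is not nef. We build $\Lambda$ as a positive combination of boundary strata and powers of theta classes. The construction was suggested by the boundary expression for $\lambda_g$ in \cite{EG}, and by counts of covers of a degenerating elliptic curve as in \cite{OP}. We do not need, and do not prove, that $\Lambda$ is proportional to $\lambda_g$.

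\subsection*{Models and flows.}
Fix an odd prime different from the characteristic, and normalize $\M_g$ in the corresponding full level cover. The result is a projective variety carrying a family of stable curves \cite[2.24]{dJ}. It is \'etale over the compact type locus and toroidal along the preimage of $\Delta_0$. A \emph{model} is a smooth projective toroidal modification $X$ of this variety whose boundary $\bigcup_jD_j$ has simple normal crossings, with every intersection $D_\sigma=\bigcap_{j\in\sigma}D_j$ connected or empty. We call $\sigma$ a \emph{face} if $D_\sigma\ne\varnothing$.

A subvariety of $X$ or of $D_\sigma$ is \emph{transverse} if it meets all deeper strata properly. By the moving lemma, transverse subvarieties generate the Chow groups. Any subvariety of $X$ not contained in the boundary has transverse strict transform on some finer model \cite{Uli}.

Let $F_\sigma$ be the space of real flows on the dual graph at a point of the open stratum $D_\sigma^\circ$, that is, its first homology. Put $h_\sigma=\dim F_\sigma$. The monodromy on integral flows is finite and trivial modulo the level, so it is trivial. We use this lattice to normalize measures and determinants. For $\tau\supseteq\sigma$, contracting edges gives a surjection $F_\tau\to F_\sigma$. For $j\in\sigma$ define
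\[
Q_j(\xi)=\sum_e\operatorname{ord}_{D_j}(z_e)\,\xi_e^2\qquad(\xi\in F_\sigma),
\]
where $z_e$ is the smoothing parameter of the node $e$. These nonzero forms are compatible with the surjections, and $\sum_{j\in\sigma}t_jQ_j$ is positive definite when all $t_j>0$.

Given a lift $\tilde\xi\in F_\tau$ of $\xi\in F_\sigma$, subtract directed cycles made of contracted edges until none is left. This increases no $|\tilde\xi_e|$, preserves integrality, and gives a lift with
\begin{equation}\label{eq-lift}
\max_e|\tilde\xi_e|\le\sum_e|\xi_e| .
\end{equation}

\subsection*{Theta classes on strata.}
For $\xi\in F_\sigma$ and a face $\tau\supseteq\sigma$, let $N_\tau(\xi)$ be the convex set of $y\in\R^\tau$ such that some lift $\tilde\xi$ has $Q_j(\tilde\xi)\le y_j$ for all $j\in\tau$. Consider
\begin{equation}\label{eq-Theta}
\Big(\prod_{j\in\tau}x_j\Big)\int_{N_\tau(\xi)}e^{-x\cdot y}\,dy .
\end{equation}
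By \eqref{eq-lift}, $N_\tau(\xi)$ is the sum of a compact set and the positive orthant. So \eqref{eq-Theta} is a power series in $x$, with coefficients continuous in $\xi$. Setting $x_j=0$ for some $j\notin\sigma$ gives the series for $\tau\setminus\{j\}$. Substituting $x_j=D_j$, these series therefore define one class $\Theta_\sigma(\xi)$ on $D_\sigma$. Its codimension-$k$ part $\Theta_\sigma^k(\xi)$ is homogeneous of degree $2k$ in $\xi$.

\begin{lemma}\label{lem-height}
We have $\Theta^k_\sigma(\xi)\cdot Y\ge0$ for every transverse $k$-dimensional $Y\subseteq D_\sigma$, and $\Theta_\sigma^k(\xi)=0$ for $k>g-h_\sigma$.
\end{lemma}

\begin{proof}
By continuity and homogeneity, assume that $\xi$ is integral. Fix an ample class $A$ on $D_\sigma$. For $M\ge1$, the integral lifts $\tilde\xi$ of $M\xi$ define a monomial ideal on $D_\sigma$, with local exponents $(Q_j(\tilde\xi))_{j\notin\sigma}$. Let $E_M$ be its divisor on a toroidal modification making it invertible, and put
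\[
\theta_M=-\sum_{j\in\sigma}Q_j(\xi)D_j-M^{-2}E_M .
\]
By \eqref{eq-lift} the ideal has generators with exponents $O(M^2)$. So $\theta_M+CA$ is nef, with $C$ independent of $M$.

Aluffi's formula for Segre classes of monomial ideals \cite{Alu}, in exponential form, says that the pushforward of $e^{-E_M}$ is the integral \eqref{eq-Theta} taken over the Newton polyhedron of the ideal. After scaling by $M^{-2}$, these polyhedra converge to the projections of the sets $N_\tau(\xi)$ to $\R^{\tau\setminus\sigma}$. The pullback of a transverse $Y$ is its strict transform, so $k!\,\Theta^k_\sigma(\xi)\cdot Y=\lim\theta_M^k\cdot Y$. Here and below, products are computed on strict transforms.

Let $J\to D_\sigma^\circ$ be the abelian part of the Jacobian, of relative dimension $a=g-h_\sigma$. The divisor $\sum\xi_e(e^+-e^-)$, supported on the branches of the nodes, gives a section $s$ of $J$. Let $\hat h$ be the N\'eron--Tate height for twice the theta class. Let $B\to D_\sigma$ be a smooth complete curve meeting $D_\sigma^\circ$. The Hodge index formula for heights on Jacobians (see \cite{Zha}) reads
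\[
\hat h(s|_B)=-\sum_{j\in\sigma}Q_j(\xi)\,D_j\cdot B-\sum_{b\in B}\ \min_{\tilde\xi}\sum_{j\notin\sigma}\operatorname{ord}_b(D_j)\,Q_j(\tilde\xi),
\]
where $\tilde\xi$ runs over the real lifts of $\xi$ at $b$. We have used that the two cotangent classes at a persistent node sum to minus the class of its smoothing parameter. Restricting the minima to lifts with denominator $M$ gives $\theta_M\cdot B$. Hence $\theta_M\cdot B=\hat h(s|_B)+O(M^{-2})A\cdot B$.

Choose a projective compactification of $J$ over $D_\sigma$ with an ample $\Q$-class $\mathcal L$ that restricts on $J$ to twice the theta class plus a multiple of $A$. The class $\mathcal L_M=M^{-2}[M]^*\mathcal L$ is nef on the closure of the graph of $[M]$. Since $[2]^*\mathcal L-4\mathcal L$ is a multiple of $A$ plus a divisor over the boundary, Tate's limit argument gives
\[
\mathcal L_M\cdot B=\hat h(B)+O(M^{-2})A\cdot B
\]
uniformly for all curves $B$ meeting $J$.

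These estimates apply to general complete intersection curves on modifications, and so to products of nef classes. In such products the nef classes $\theta_M+CA$ and $s^*\mathcal L_M+CA$ are bounded by a fixed multiple of $A$, and they differ by $O(M^{-2})A$. Replacing one factor at a time gives
\begin{equation}\label{eq-limit}
k!\,\Theta_\sigma^k(\xi)\cdot Y=\lim_{M\to\infty}\mathcal L_M^k\cdot s(Y)\ \ge0 .
\end{equation}

Finally, let $J_Y$ be the closure of the restriction of $J$ to $Y$, of dimension $k+a$. Cutting down along a flag from $J_Y$ to $s(Y)$, and then using $\deg[M]=M^{2a}$, we get
\[
\mathcal L_M^k\cdot s(Y)\le C\,\mathcal L_M^k\mathcal L^a\cdot J_Y\le C\,\mathcal L_M^k(\mathcal L_M+CA)^a\cdot J_Y=O(M^{2a-2k}).
\]
So the limit is zero when $k>a$, and the moving lemma finishes the proof.
\end{proof}

Let $T_\sigma(\xi)$ be the pushforward of $\Theta_\sigma^{g-h_\sigma}(\xi)$ to $X$, or to a divisor $D_i$ containing $D_\sigma$. Call a nonempty face $\sigma$ \emph{tight} if $|\sigma|=h_\sigma$. Then $T_\sigma(\xi)$ has codimension $g$ in $X$, and we let $J_\sigma(\xi)$ be the absolute value of the Jacobian determinant of $(Q_j)_{j\in\sigma}$.

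If $|\tau|=h_\tau+1$, the signed maximal minors of the Jacobian matrix of $(Q_j)_{j\in\tau}$ form a vector $c(\tilde\xi)\in\R^\tau$. It is defined up to sign and satisfies $\sum c_j\,dQ_j(\tilde\xi)=0$. For tight $\sigma\subset\tau$, let $P_{\sigma\tau}\subseteq F_\tau$ be the set where the sign can be chosen with $c_j>0$ for all $j\in\tau\setminus\sigma$. Write $c^\sigma$ for that choice.

\begin{lemma}\label{lem-balance}
Let $\sigma$ be tight, and let $\chi$ be a measurable function on $F_\sigma$ which vanishes where $J_\sigma=0$. Provided the integrals converge absolutely, on each $D_i$ we have
\[
\int_{F_\sigma}\chi J_\sigma\,T_\sigma(\xi)|_{D_i}\,d\xi=\sum_\tau\int_{P_{\sigma\tau}}\chi(\xi)\,c^\sigma_i(\tilde\xi)\,T_\tau(\tilde\xi)\,d\tilde\xi ,
\]
summed over the faces $\tau\supseteq\sigma\cup\{i\}$ with $|\tau|=h_\tau+1$.
\end{lemma}

\begin{proof}
This is an equality of measures on $\{J_\sigma\ne0\}$. So we may take $\chi$ smooth, with compact support in an open set where $y_\sigma=(Q_j(\xi))_{j\in\sigma}$ are coordinates. Fix a face $\rho\supseteq\sigma\cup\{i\}$; if there is none, both sides are zero. Let $\Omega$ be the set of $(\xi,y')\in F_\sigma\times\R^{\rho\setminus\sigma}$ such that some lift has $Q_j(\tilde\xi)\le y'_j$ for all $j\in\rho\setminus\sigma$. It is closed, convex and semialgebraic. In the coordinates $y=(y_\sigma,y')$, with inward unit normal $\mathbf n$, the divergence theorem gives
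\begin{equation}\label{eq-div}
\int(x_i\chi-\partial_i\chi)\,\Theta_\sigma(\xi)\,dy_\sigma=\Big(\prod_{j\in\rho\setminus\sigma}x_j\Big)\int_{\partial\Omega}\chi\,e^{-x\cdot y}\,\mathbf n_i\,dS .
\end{equation}

Almost every boundary point has a unique normal. Its coordinates outside $\sigma$ are nonnegative and not all zero. Let $\tau$ be the union of $\sigma$ and their support. By convexity, $y_j=Q_j(\tilde\xi)$ for $j\in\tau$, where $\tilde\xi\in F_\tau$ is the unique lift minimizing $\sum_{j\in\tau\setminus\sigma}\mathbf n_jQ_j$. The other coordinates are constrained only by $y\in N_\rho(\tilde\xi)$.

Let $R_\tau$ be the set of lifts which minimize some such sum with positive coefficients. Over the support of $\chi$ it is bounded, by \eqref{eq-lift}, and $Q=(Q_j)_{j\in\tau}$ is injective on it. The right side of \eqref{eq-div} is then
\[
\sum_\tau\Big(\prod_{j\in\tau\setminus\sigma}x_j\Big)\int_{Q(R_\tau)}\chi\,\Theta_\tau(\tilde\xi)\,\mathbf n_i\,dS ,
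\]
where $dS$ is $(|\tau|-1)$-dimensional measure and only faces with $i\in\tau$ occur. These identities are compatible as $\rho$ varies.

Take the part of degree $g-h_\sigma+1$. If $i\notin\sigma$, then $\partial_i\chi=0$, and we divide by $x_i$. If $i\in\sigma$, the term with $\partial_i\chi$ vanishes on $D_\sigma$ by Lemma \ref{lem-height}. Either way we obtain an identity on $D_{\sigma\cup\{i\}}$, whose left side pushes forward to the left side of the lemma.

The term of $\tau$ has measure zero unless $|\tau|-1\le h_\tau$. It involves $\Theta_\tau^{g+1-|\tau|}$, which vanishes unless $|\tau|\ge h_\tau+1$. When $|\tau|=h_\tau+1$, Lagrange multipliers identify $R_\tau\cap\{c\ne0\}$ with $P_{\sigma\tau}$, and $\mathbf n\,dS=c^\sigma d\tilde\xi$. This gives the right side.
\end{proof}

\subsection*{Construction of $\Lambda$.}
For a face $\sigma$ and $\xi\in F_\sigma$, let $I_\sigma(\xi)$ be the set of $t\in\R_{>0}^\sigma$ such that
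\[
w=\tfrac12\sum_jt_j\,dQ_j(\xi)\ \text{ is an integral linear form},\qquad w(\xi)=\sum_jt_jQ_j(\xi)\le1 .
\]
For $\sigma$ tight, put $n_\sigma(\xi)=\#I_\sigma(\xi)$ where $J_\sigma\ne0$, and $n_\sigma=0$ elsewhere. Define
\begin{equation}\label{eq-Lambda}
\Lambda_X=\sum_{\sigma\text{ tight}}\int_{F_\sigma}n_\sigma(\xi)\,J_\sigma(\xi)\,T_\sigma(\xi)\,d\xi .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-Lambda}]
\emph{Step 1: convergence.} Suppose that $I_\sigma(\xi)\ne\varnothing$. Orient the edges so that $\xi_e\ge0$, and write $\xi$ as a positive combination of directed cycles. The form $w$ is a positive integer on each of these cycles, so the coefficients sum to at most $1$. Thus $n_\sigma$ has bounded support.

Next, $|dQ_j(\xi)|\le CQ_j(\xi)^{1/2}$ and $t_j\le Q_j(\xi)^{-1}$. So $w$ lies in a parallelepiped with sides of length at most $CQ_j(\xi)^{-1/2}$, and $w$ determines $t$. Hence
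\begin{equation}\label{eq-bounds}
n_\sigma\le C\prod_{j\in\sigma}Q_j^{-1/2},\qquad J_\sigma\le C\prod_{j\in\sigma}Q_j^{1/2},
\end{equation}
and the integrand in \eqref{eq-Lambda} is bounded.

\emph{Step 2: $\Lambda_X|_{D_i}=0$.} The estimate giving \eqref{eq-bounds} also shows that, on $P_{\sigma\tau}$, the function $n_\sigma|c_i|$ has bounded support, is bounded if $i\notin\sigma$, and is at most $CQ_i^{-1/2}$ if $i\in\sigma$. Apply Lemma \ref{lem-balance} with $\chi=n_\sigma$ in the first case, and with $n_\sigma$ cut off to $\{Q_i\ge\eta\}$ in the second. Dominated convergence gives
\[
\Lambda_X|_{D_i}=\lim_{\eta\to0}\sum_\tau\int_{Q_i\ge\eta}\Big(\sum_{\sigma:\ \tilde\xi\in P_{\sigma\tau}}n_\sigma(\xi)\,c_i^\sigma(\tilde\xi)\Big)T_\tau(\tilde\xi)\,d\tilde\xi .
\]
We claim that the inner sum vanishes almost everywhere.

We may assume that $c(\tilde\xi)\ne0$ and all $Q_j(\tilde\xi)>0$. Then $I_\tau(\tilde\xi)$ is a finite union of bounded open segments parallel to $c$. An endpoint is an element of $I_\sigma(\xi)$ for a nonempty proper face $\sigma$, and the direction $\pm c$ into the segment is positive on $\tau\setminus\sigma$. Since $c$ is the only relation among the $dQ_j$, those with $j\in\sigma$ are independent, so $|\sigma|\le h_\sigma$. On the other hand, $\xi$ is determined by $t\in\R^\sigma_{>0}$ and the integral form $w$. So $|\sigma|<h_\sigma$ occurs only on a set of measure zero.

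Off that set, $\sigma$ is tight, $J_\sigma(\xi)\ne0$ and $\tilde\xi\in P_{\sigma\tau}$. Conversely, every point counted in the inner sum is an endpoint, since one can move from it in the direction $c^\sigma$. The two ends of a segment contribute opposite vectors $c^\sigma$, which proves the claim.

\emph{Step 3: change of model.} Let $b:X'\to X$ be a finer model, and let $\sigma'$ be a tight face whose stratum maps onto $D_\sigma$. Then $F_{\sigma'}=F_\sigma$. The right side of \eqref{eq-limit} depends only on the section $s$ over the open stratum. Testing against transverse subvarieties therefore gives $b_*T_{\sigma'}(\xi)=T_\sigma(\xi)$ if $|\sigma'|=|\sigma|$, where the map of strata is birational. It gives $b_*T_{\sigma'}(\xi)=0$ otherwise, where the map has fibres of positive dimension.

The faces of the first kind form a unimodular subdivision of the cone $\R_{\ge0}^\sigma$. So $J_{\sigma'}=J_\sigma$, and $\sum n_{\sigma'}=n_\sigma$ almost everywhere. Hence $b_*\Lambda_{X'}=\Lambda_X$. For any $g$-cycle $Z'$ on $X'$, the difference $b^*b_*Z'-Z'$ is supported on the boundary. Step 2 then gives $\Lambda_{X'}\cdot Z'=\Lambda_X\cdot b_*Z'$.

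\emph{Step 4: positivity.} Let $\Lambda$ be the pushforward of $\Lambda_X$ to $\M_g$, and let $Y\subset\M_g$ have dimension $g$. Its pullback to $X$ is the closure of its preimage over the compact type locus, plus a cycle on the boundary. If $Y\subseteq\Delta_0$, then $\Lambda\cdot Y=0$ by Step 2. Otherwise, Step 3 lets us assume that the components $Z$ of this closure are transverse. Every term of \eqref{eq-Lambda} is then nonnegative on $Z$, by Lemma \ref{lem-height}.

Finally take $Y=Y_g$. Consider an arc in $Z$ along which the $g$ elliptic curves degenerate at rates $l_1,\dots,l_g>0$. It is centred on some $D_\sigma^\circ$ with $h_\sigma=g$, and $|\sigma|\le g$ by transversality. Its contact orders $t_j$ satisfy $\sum t_jQ_j=\sum l_k\xi_k^2$ in the basis given by the $g$ cycles of the dual graph.

Every positive rational direction $l$ occurs, and there are finitely many faces and such bases. So for some $\sigma$ meeting $Z$, the $Q_j$ are a basis of the diagonal forms. This $\sigma$ is tight, and $J_\sigma$ is a positive multiple of $\prod|\xi_k|$. Taking $w=(1,\dots,1)$ and $\xi_k=1/l_k$, with $l$ large in the open cone spanned by the $Q_j$, shows that $n_\sigma>0$ on an open set. As $T_\sigma(\xi)=[D_\sigma]$ and $D_\sigma\cdot Z>0$, we conclude that $\Lambda\cdot Y_g>0$.
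\end{proof}

\end{document}
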